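\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Co}{Corollary}
\newtheorem{Lm}{Lemma}
\newtheorem{Rm}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tU}{\widetilde U}
\newcommand{\tX}{\widetilde X}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Optimal Conservation Laws for Schr\"odinger Systems with Antisymmetric Potentials.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract :} Let $m\ge3$. For antisymmetric $\Om$, the system $-\Delta v=\Om v$ on $B^m$ takes a divergence form once one has a bounded invertible solution of $\Delta A+A\Om=0$. Rivi\`ere constructed $A$ for small $\Om\in L^{m/2}$ and suggested an extension to Morrey spaces. We characterize the potentials for which $A^{-1}\nabla A$ can be made small in the critical $L^2$-Morrey norm. They include the small elements of every critical Morrey space, down to the $L^1$ endpoint, and smallness cannot be dropped. We also show that $A$ is uniformly close to $SO(n)$ if and only if $|\nabla\Delta^{-1}\Om|^2$ has a small Newtonian potential. On the Lorentz scale the threshold is $L^{m/2,2}$, so that uniform closeness fails in $L^{m/2}$ when $m\ge5$.

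\section{Introduction}

In \cite{Ri1} T.~Rivi\`ere found conservation laws for the planar systems $-\Delta u=\Om\cdot\nabla u$ with antisymmetric $\Om\in L^2$. In \cite{Ri2} he turned to the Schr\"odinger systems
\begin{equation}\label{I.1}
-\Delta v=\Om\,v
\end{equation}
on the unit ball $B^m$ of $\R^m$, $m\ge3$, where $v$ is $\R^n$-valued and $\Om$ is $so(n)$-valued. A non-local analogue is treated in \cite{DR}. An invertible matrix solution of
\begin{equation}\label{I.2}
\Delta A+A\,\Om=0
\end{equation}
leads to the equivalence
\begin{equation}\label{I.3}
-\Delta v=\Om\,v\quad\Longleftrightarrow\quad\dv(A\,\nabla v-\nabla A\,v)=0 .
\end{equation}
The main theorem of the preprint \cite{Ri2} asserts that, for $\Om$ small in $L^{m/2}$, there is a bounded solution of (\ref{I.2}) with
\begin{equation}\label{I.4}
\|\dist(A,O(n))\|_{L^\infty(B^m_{1/2})}+\|A-Id\|_{W^{2,m/2}(B^m)}\le C\,\|\Om\|_{L^{m/2}(B^m)} .
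\end{equation}
Remark 3 there proposes to extend this to the Morrey spaces in which (\ref{I.1}) is critical. We determine how far the construction of $A$ extends, and exactly when the $L^\infty$ part of (\ref{I.4}) holds.

For a function $f$ on an open set $D\subset\R^m$, $s\in\{1,2\}$ and $1\le p\le m/s$, put
\[
\|f\|_{M^p_s}:=\sup_{x\in\R^m,\ r>0}\ r^s\Big(r^{-m}\int_{B_r(x)\cap D}|f|^p\Big)^{1/p}.
\]
The critical spaces for $\Om$ are $L^{m/2}=M^{m/2}_2\subset M^p_2\subset M^1_2$. Those for $\nabla A$ are the $M^p_1$. Let ${\mathcal P}(D)$ be the space of distributions having a decomposition
\[
\Om=V+\dv F,\qquad V\in L^1(D,so(n)),\quad F\in L^2(D,\R^m\otimes so(n)),
\]
and set, with the infimum taken over all decompositions,
\[
[\Om]:=\inf\big\{\|V\|_{M^1_2}+\|F\|^2_{M^2_1}\big\}.
\]
Such a distribution can be multiplied by any $g\in L^\infty\cap W^{1,2}_{loc}$, through $\Om g=Vg-F\cdot\nabla g+\dv(Fg)$. A {\it gauge} for $\Om$ in $D$ is a solution $A\in L^\infty\cap W^{1,2}(D,M_n(\R))$ of (\ref{I.2}) which is invertible almost everywhere.

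Here is the main result.

\begin{Th}\label{th1}
Let $m\ge3$ and $n\ge2$. There are $\ep_0,C>0$, depending only on $m$ and $n$, such that the following holds for $\Om\in{\mathcal P}(B^m)$.
\begin{itemize}
\item[i)] If $[\Om]\le\ep_0$, then $\Om$ has a gauge in $B^m$ with $\|A\|_{op}\le1$ and $\det A>0$ a.e., $\log\det A\in L^1$, and
\begin{equation}\label{I.5}
\|A^{-1}\nabla A\|^2_{M^2_1}\le C\,[\Om].
\end{equation}
\item[ii)] Conversely, every gauge satisfies $[\Om]\le2\,\|A^{-1}\nabla A\|^2_{M^2_1}$.
\item[iii)] For $1<p\le m/2$ there are $\ep_p,C_p>0$ such that, if $\|\Om\|_{M^p_2}\le\ep_p$, the gauge in i) can be chosen with
\[
\|\nabla^2A\|_{M^p_2}+\|A^{-1}\nabla A\|_{M^{2p}_1}\le C_p\,\|\Om\|_{M^p_2}.
\]
\end{itemize}
\end{Th}

Since $[\Om]\le\|\Om\|_{M^1_2}$, part i) covers the largest critical Morrey space. By ii), no larger class of potentials in ${\mathcal P}(B^m)$ has gauges with $A^{-1}\nabla A$ small in $M^2_1$.

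\begin{Co}\label{co1}
If $[\Om]\le\ep_0$ and $A$ is given by theorem~\ref{th1}, then (\ref{I.3}) holds for every $v\in L^\infty_{loc}\cap W^{1,2}_{loc}(B^m,\R^n)$.
\end{Co}

To discuss (\ref{I.4}) we fix a normalization. Let ${\mathcal P}_c$ consist of the compactly supported elements of ${\mathcal P}(\R^m)$. A potential on $B^m$ gives such an element when $V$ and $F$ are extended by zero. Let $\dot H^1$ be the completion of $C^\infty_c(\R^m)$ for the norm $\|\nabla\cdot\|_{L^2}$.

\begin{Prop}\label{pr1}
For every $\Om\in{\mathcal P}_c$, of any size, (\ref{I.2}) has exactly one bounded solution $A={\mathcal S}(\Om)$ with $A-Id\in\dot H^1$. It satisfies $\|A\|_{op}\le1$ a.e., and $A-Id\in\dot H^1$ depends continuously on $(V,F)\in L^1\times L^2$.
\end{Prop}

Let $\Gamma=c_m|x|^{2-m}$ be the fundamental solution of $-\Delta$. For $\Om\in{\mathcal P}_c$ define
\[
\Phi:=\Delta^{-1}\Om=-\Gamma*\Om,\qquad W:=\Gamma*|\nabla\Phi|^2\in[0,+\infty].
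\]

\begin{Th}\label{th2}
Let $\Om\in{\mathcal P}_c$, $A={\mathcal S}(\Om)$ and $d:=\|\dist(A,SO(n))\|_{L^\infty(\R^m)}$. The constants below depend only on $m$, $n$ and, in iii), on $p$.
\begin{itemize}
\item[i)] If $[\Om]\le\ep_0$, then $A^{-1}\in L^\infty$ if and only if $W\in L^\infty$.
\item[ii)] There is $\ep_1>0$ such that, as soon as one of $d$ and $\|W\|_\infty$ is at most $\ep_1$,
\[
C^{-1}\|W\|_\infty\le d\le C\,\|W\|_\infty .
\]
\item[iii)] If $1<p\le m/2$ and $\|\Om\|_{M^p_2}\le\ep_p$, then
\[
|\log\det A+W|\le C_p\,\|\Om\|_{M^p_2}\,W\qquad\mbox{a.e.}
\]
\item[iv)] If $\Om$ has, in an open set $D$, any gauge with bounded inverse, then $\Gamma*({\bf 1}_K|\nabla\Phi|^2)$ is bounded for every compact $K\subset D$.
\end{itemize}
\end{Th}

\begin{Co}\label{co2}
For $\Om\in L^{m/2,2}(B^m,so(n))$, extended by zero,
\begin{equation}\label{I.6}
\|\dist({\mathcal S}(\Om),SO(n))\|_{L^\infty(\R^m)}\le C\,\|\Om\|^2_{L^{m/2,2}} .
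\end{equation}
On the other hand, there is a potential $\Om$ belonging to $L^{m/2,q}$ for all $q>2$, none of whose non-zero multiples has a gauge with bounded inverse in any neighborhood of the origin.
\end{Co}

For $m=3,4$ we have $L^{m/2}\subset L^{m/2,2}$, so the $L^\infty$ bound in (\ref{I.4}) becomes global and quadratic. For $m\ge5$ the choice $q=m/2$ shows that {\it this bound is false}, and with it its literal extension to Morrey spaces. The step that fails in \cite{Ri2} is in the proof of Lemma 1, where the supremum of a non-negative superharmonic function is estimated by its mean.

Finally, the smallness assumption in theorem~\ref{th1} is needed, even locally.

\begin{Th}\label{th3}
Let $m\ge3$ and $n=2$. There is an antisymmetric $\Om$ with $|\Om(x)|\le C|x|^{-2}$, hence in $M^p_2$ for all $p<m/2$, which has no gauge with $A^{-1}\nabla A\in M^2_1$ in any neighborhood of the origin.
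\end{Th}

Some remarks place these results among earlier ones.

\begin{Rm}{\rm
References to \cite{Ri2} are to the 2009 preprint. As we recall them, the journal version and the lecture notes \cite{Ri3} state instead that $A$ is bounded and invertible a.e.\ with $A^{-1}\nabla A\in L^m$, and that $v$ is locally bounded. We have not rechecked their wording, and we claim no novelty for these statements. The first is the case $p=m/2$ of theorem~\ref{th1} iii). The second follows from Kato's inequality \cite{Ka}: if $\Om$, $v$, $\Om v$ are in $L^1_{loc}$ and (\ref{I.1}) holds, then $\Delta|v|\ge-\langle v,\Om v\rangle/|v|=0$. Such a $v$ is therefore in $L^\infty_{loc}\cap W^{1,2}_{loc}$, and corollary~\ref{co1} applies to it.

The maximum principle for $AA^\top$, used throughout, is the idea of \cite{Ri2}. For the first order system of \cite{Ri1} in higher dimensions, regularity in Morrey spaces is proved in \cite{RS}, and conservation laws under an $L^{m,2}$ assumption are obtained in \cite{GX} and \cite{Ba}. Our exponent $2$ is the counterpart of theirs.}
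\end{Rm}

\begin{Rm}{\rm
We work with the Riccati equation satisfied by $A^{-1}\nabla A$. For scalar potentials, this point of view and the representation $\Om=\dv F$ come from \cite{MV} and \cite{JMV}. Two-sided exponential estimates for potentials of one sign are in \cite{FNV}.

For $p>1$ the Riccati equation is a perturbation of the linear equation solved by $\nabla\Phi$. At the endpoint it is not. Let $r=(x_1^2+x_2^2)^{1/2}$, $f=r^{-2}(\log(e/r))^{-3/2}\in M^1_2(B^m)$, and $J\in so(n)\setminus\{0\}$. For $\Om=\ep fJ$ one finds $\nabla\Phi\notin L^2_{loc}$, and yet (\ref{I.5}) holds. Antisymmetry is essential here. A solution $X\in L^2_{loc}$ of the scalar equation $\dv X+|X|^2=-\ep f$ would give $\ep\int f\varphi^2\le\int|\nabla\varphi|^2$ for all test functions, which is false for every $\ep>0$.

The new ingredient is lemma~\ref{lm1} below. We smooth $A$ by the heat flow, show that the resulting effective potential has an almost non-negative symmetric part, and find an $L^1$-type functional whose dissipation controls the square of this potential.}
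\end{Rm}

\begin{Rm}{\rm
For $\Om\in L^{m/2}$ the smallness assumption holds on all small balls. We do not know whether a large $\Om\in L^{m/2}$ always has a gauge with $A^{-1}\nabla A\in L^m$ on the whole of $B^m$.}
\end{Rm}

Section 2 contains the proofs of proposition~\ref{pr1}, theorem~\ref{th1} and corollary~\ref{co1}, granting lemma~\ref{lm1}, which is established in the appendix. Section 3 is devoted to theorem~\ref{th2} and corollary~\ref{co2}, and section 4 to theorem~\ref{th3}.

\section{Proof of theorem~\ref{th1}.}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Hilbert--Schmidt norm and product, and $E^s$, $E^a$ for the symmetric and antisymmetric parts of a matrix $E$. Repeated indices are summed, and $X\cdot X=X_jX_j$. Let $M$ be the Hardy--Littlewood maximal operator and $I_1f=|x|^{1-m}*f$. We use the following classical facts.
\begin{itemize}
\item[(H1)] $M$ and the operators $\nabla^2\Delta^{-1}$ are bounded on $M^p_s$ for $1<p\le m/s$ \cite{CF}. Moreover $|I_1f|\le C\|f\|_{M^1_2}^{1/2}(Mf)^{1/2}$ \cite{Ad}.
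\item[(H2)] For $0\le\alpha<m$, the weights $|y-x|^{-\alpha}$ and $(1+|y|)^{-\alpha}$ belong to $A_1$. Hence $M$ and $\nabla^2\Delta^{-1}$ are bounded on the corresponding weighted $L^q$ spaces, $1<q<\infty$ \cite[Ch.~V]{St}.
\item[(H3)] In these weighted spaces, $\|I_1f\|\le C\|M_1f\|$ for $f\ge0$, where $M_1f(x)=\sup_r r^{1-m}\int_{B_r(x)}f$ \cite{MW}.
\end{itemize}
Throughout we set
\[
U:=A^\top,\qquad X:=\nabla U\,U^{-1}=(A^{-1}\nabla A)^\top,\qquad b:=|X| .
\]
Equation (\ref{I.2}) becomes $\Delta U=\Om U$, and antisymmetry gives
\begin{equation}\label{II.1}
\Delta(U^\top U)=2\,\p_jU^\top\p_jU\ \ge0 .
\end{equation}

\noindent{\bf Proof of proposition~\ref{pr1}.}
Let $U,U'$ be bounded solutions in $Id+\dot H^1$ for the potentials $\Om,\Om'$, and let $E=U-U'$. Test $\Delta E=\Om E+(\Om-\Om')U'$ against $E$. The first term on the right contributes nothing, because $EE^\top$ is symmetric. Hence
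\begin{equation}\label{II.2}
\|\nabla E\|_2^2\le C\|V-V'\|_1+C\|F-F'\|_2\,(\|\nabla U\|_2+\|\nabla U'\|_2),
\end{equation}
where $C$ depends on the sup norms of $U$ and $U'$. This gives uniqueness. With $U'=Id$ it also bounds $\|\nabla U\|_2$.

For $\Om\in C^\infty_c$, the same cancellation makes the form $\int\langle\nabla E,\nabla E'\rangle+\langle\Om E,E'\rangle$ coercive on $\dot H^1$, so Lax--Milgram provides a solution. It is smooth and satisfies $U=Id-\Gamma*(\Om U)$. Thus $U-Id=O(|x|^{2-m})$ and $\nabla U=O(|x|^{1-m})$. From (\ref{II.1}),
\begin{equation}\label{II.3}
Id-U^\top U=2\,\Gamma*(\p_jU^\top\p_jU),
\end{equation}
and so $\|U\|_{op}\le1$.

For general $\Om$, take radial mollifiers $\varrho_k\ge0$ and let $\Om_k,V_k,F_k$ be the mollifications. By (\ref{II.2}) the solutions $U_k$ converge in $Id+\dot H^1$. The limit is a solution and satisfies (\ref{II.3}). Continuity follows from (\ref{II.2}). \qed

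Suppose that $\Om\in C^\infty_c$ and that $U$ is everywhere invertible. Then
\begin{equation}\label{II.4}
\dv X+X\cdot X=\Om,\qquad\p_iX_j-\p_jX_i=[X_i,X_j].
\end{equation}
Therefore $\Delta X_j=\p_j\Om-\p_j(X\cdot X)+\p_i[X_i,X_j]$, and
\begin{equation}\label{II.5}
|X-\nabla\Phi|\le C\,I_1(b^2).
\end{equation}
Since $\tr X=\nabla\log\det U$, the trace of the first equation in (\ref{II.4}) yields
\begin{equation}\label{II.6}
0\le-\log\det U=\Gamma*(|X^a|^2-|X^s|^2)\le\Gamma*b^2 .
\end{equation}

The heart of the proof is the following a priori estimate.

\begin{Lm}\label{lm1}
There are $\delta_0,C>0$ with the following property. Let $\Om\in C^\infty_c(\R^m,so(n))$. Assume that $U={\mathcal S}(\Om)^\top$ is everywhere invertible and that $\|b\|_{M^2_1}\le\delta_0$. Let $\Om=V+\dv F$ be a decomposition in which $V,F$ are smooth, bounded together with all their derivatives, and $\|F\|_{M^1_1}\le1$. Then
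\begin{equation}\label{II.7}
\|b\|^2_{M^2_1}\le C\big(\|V\|_{M^1_2}+\|F\|^2_{M^2_1}\big),\qquad\Gamma*b^2\le C\,\Gamma*(|V|+|F|^2).
\end{equation}
\end{Lm}

We remove the a priori assumption by a continuity argument, as in \cite{Uh} and \cite{Ri2}.

\begin{Lm}\label{lm2}
Let $\Om\in{\mathcal P}_c$ with $[\Om]\le2\ep_0$, where $\ep_0$ is small enough. Then the $U_k$ are everywhere invertible, $\det U>0$ a.e., and $X_k\to X$ a.e.\ along a subsequence. Both $\|b_k\|^2_{M^2_1}$ and $\|b\|^2_{M^2_1}$ are at most $C[\Om]$. For every decomposition of $\Om$ with $\|F\|_{M^1_1}\le1$,
\begin{equation}\label{II.8}
0\le-\log\det U\le C\,\Gamma*(|V|+|F|^2)\qquad\mbox{a.e.}
\end{equation}
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm2}.}
We may assume $\Om\ne0$. Choose a decomposition with $\|V\|_{M^1_2}+\|F\|^2_{M^2_1}\le2[\Om]$. Then $\|F\|_{M^1_1}\le1$ if $\ep_0$ is small. Mollification does not increase these norms.

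Fix $k$ and put $U^{(\tau)}={\mathcal S}(\tau\Om_k)^\top$ for $\tau\in[0,1]$. By (\ref{II.2}), elliptic regularity and the formula $U^{(\tau)}=Id-\tau\,\Gamma*(\Om_kU^{(\tau)})$, this family is continuous for the norm $\sup\,(|U|+(1+|x|)^{m-1}|\nabla U|)$. Consider the set of $\tau$ for which $U^{(\tau)}$ is everywhere invertible and $\|b^{(\tau)}\|_{M^2_1}\le\delta_0$. It contains $0$. It is open, because (\ref{II.7}) improves $\delta_0$ to $\delta_0/2$ when $\ep_0$ is small. It is closed, because (\ref{II.6}) and (\ref{II.7}) bound $-\log\det U^{(\tau)}$ on it by the finite number $C\|\Gamma*(|V_k|+|F_k|^2)\|_\infty$. Hence it contains $1$.

Now apply lemma~\ref{lm1} to $U_k$ and to the mollification of any decomposition with $\|F\|_{M^1_1}\le1$. Since $|F_k|^2\le\varrho_k*|F|^2$ and $\Gamma*\varrho_k\le\Gamma$, we get (\ref{II.8}) for $U_k$, with a right-hand side independent of $k$ and locally integrable. Along a subsequence, $U_k\to U$ and $\nabla U_k\to\nabla U$ a.e. So (\ref{II.8}) holds for $U$, $\det U>0$ a.e., and $X_k\to X$ a.e. Fatou's lemma gives the bound on $b$. \qed

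\noindent{\bf End of the proof of theorem~\ref{th1}.}
For i), choose a decomposition on $B^m$ which realizes $[\Om]$ up to a factor $2$. Extend $V$ and $F$ by zero and apply lemma~\ref{lm2}.

For iii), extend $\Om$ by zero. The bound on $\nabla^2A=\nabla^2\Gamma*(A\Om)$ follows from (H1). By (H1) again,
\[
\|I_1f\|_{M^{2p}_1}\le C_p\|f\|_{M^1_2}^{1/2}\|f\|_{M^p_2}^{1/2}.
\]
Thus (\ref{II.5}) gives
\[
\|b_k\|_{M^{2p}_1}\le C_p\|\Om\|_{M^p_2}+C_p\|b_k\|_{M^2_1}\|b_k\|_{M^{2p}_1}.
\]
The left-hand side is finite and $\|b_k\|_{M^2_1}^2\le C\ep_p$. We absorb the last term and let $k\to\infty$.

For ii), let $A$ be a gauge with $X\in L^2$. Take a smooth $\chi$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and put $\chi_k=\chi(k^{-1}\log|\det U|)$. Then $\chi_kU^{-1}\in L^\infty\cap W^{1,2}$, $\chi_k\to1$ boundedly a.e., and $|\nabla\chi_k|\le Cb/k$. Multiplying $\Delta U=\Om U$ on the right by $\chi_kU^{-1}$ gives
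\[
\dv(\chi_kX)-\nabla\chi_k\cdot X+\chi_k\,X\cdot X=\chi_k\Om .
\]
In the limit,
\begin{equation}\label{II.9}
\Om=\dv X+X\cdot X .
\end{equation}
Taking antisymmetric parts, we obtain the decomposition $F=X^a$, $V=(X\cdot X)^a$. This proves ii). \qed

\noindent{\bf Proof of corollary~\ref{co1}.}
The distribution $T=\Delta v+\Om v$ is locally in $L^1+W^{-1,2}$, and the product rule gives $\dv(A\nabla v-\nabla A\,v)=AT$. If $AT=0$, multiplication by $\chi_kA^{-1}$ gives $\chi_kT=0$. Letting $k\to\infty$ we get $T=0$. The other implication is clear. \qed

\section{Proof of theorem~\ref{th2} and corollary~\ref{co2}.}

Newtonian potentials of non-negative functions are lower semicontinuous, so their supremum equals their essential supremum. The necessary conditions in theorem~\ref{th2} come from the next lemma.

\begin{Lm}\label{lm3}
Let $X\in L^2(\R^m,\R^m\otimes M_n(\R))$, $\kappa=\|\Gamma*|X|^2\|_\infty$ and $\Psi=\Delta^{-1}(\dv X+X\cdot X)$. Then $\Gamma*|\nabla\Psi|^2\le C(\kappa+\kappa^2)$.
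\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm3}.}
By (H2), $\Gamma*|\nabla\Delta^{-1}\dv X|^2\le C\kappa$. If $h=\Gamma*f$ with $f\in C^\infty_c$, then $-\Delta h^2=2hf-2|\nabla h|^2$. Hence
\[
\Gamma*|\nabla h|^2\le\Gamma*(hf)\le\|\Gamma*|f|\|_\infty^2 .
\]
By truncation, mollification and Fatou's lemma, this extends to $f\in L^1$. Apply it to the entries of $X\cdot X$. \qed

\noindent{\bf Proof of i) and ii).}
Assume $A^{-1}\in L^\infty$. The trace of (\ref{II.3}) gives $\Gamma*b^2\le C\|A^{-1}\|_\infty^2\,d$. By (\ref{II.9}) and lemma~\ref{lm3}, $W$ is bounded, and
\begin{equation}\label{III.1}
\|W\|_\infty\le C\,d\qquad\mbox{if }d\le1/2 .
\end{equation}

Conversely, assume $W\in L^\infty$ and $[\Om]\le\ep_0$. Then $\nabla\Phi\in L^2_{loc}$ and $\nabla\Phi=O(|x|^{1-m})$ at infinity, so $\Om=\dv\nabla\Phi$ is a decomposition. For any other decomposition,
\[
\|\nabla\Phi\|_{M^1_1}\le C\|V\|_{M^1_2}+C\|F\|_{M^2_1}.
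\]
For the term in $F$ this is (H1). For the term in $V$, on a ball $B_r(x)$, split $V$ into its parts inside and outside $B_{2r}(x)$. Hence $\|\nabla\Phi\|_{M^1_1}\le1$ if $\ep_0$ is small, and (\ref{II.8}) gives $\det A\ge\exp(-C\|W\|_\infty)$. The singular values of $A$ are at most $1$, so each of them is at least $\det A$. Therefore $A^{-1}\in L^\infty$ and
\begin{equation}\label{III.2}
d\le C\,\|W\|_\infty .
\end{equation}
This proves i).

We always have $[\Om]\le\|\nabla\Phi\|^2_{M^2_1}\le C\|W\|_\infty$. So (\ref{III.2}) holds whenever $\|W\|_\infty$ is small. Together with (\ref{III.1}), this shows that if one of $d$ and $\|W\|_\infty$ is small then so is the other, and both inequalities hold. This proves ii). \qed

\noindent{\bf Proof of iii).}
Assume first that $\Om$ is smooth. Fix $x$ and let $\|\cdot\|$ be the norm of $L^2(\Gamma(x-y)dy)$, so that $\|\nabla\Phi\|^2=W(x)$. Let $q<2$ be the exponent conjugate to $2p$. H\"older's inequality gives
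\[
M_1(b^2)\le C\|b\|_{M^{2p}_1}(M(b^q))^{1/q}.
\]
By (\ref{II.5}), (H2), (H3) and the bound on $\|b\|_{M^{2p}_1}$ from section 2, the difference $R=X-\nabla\Phi$ satisfies $\|R\|\le\eta\|X\|$, where $\eta=C_p\|\Om\|_{M^p_2}$. Decreasing $\ep_p$ so that $\eta\le1/2$, we get $\|R\|\le2\eta\,W(x)^{1/2}$. Since $\nabla\Phi$ is antisymmetric, (\ref{II.6}) reads
\[
-\log\det U(x)=\|\nabla\Phi+R^a\|^2-\|R^s\|^2=(1+O(\eta))\,W(x).
\]
For general $\Om$, (H1) and the decay at infinity give $\nabla\Phi\in L^2$. Hence $W_k\to W$ in $L^1_{loc}$, and we pass to the limit a.e.\ along a subsequence. \qed

\noindent{\bf Proof of iv).}
Let $K\subset D'\Subset D$ with $D'$ open. By (\ref{II.1}), $|U|^2$ is a bounded subharmonic function with Riesz measure $2|\nabla U|^2$. The Riesz decomposition shows that $\Gamma*({\bf 1}_{D'}|\nabla U|^2)$ is bounded, and so is $\Gamma*({\bf 1}_{D'}b^2)$. Apply lemma~\ref{lm3} to ${\bf 1}_{D'}X$. By (\ref{II.9}), $\Phi-\Psi$ is harmonic in $D'$, so its gradient is bounded on $K$. \qed

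\noindent{\bf Proof of corollary~\ref{co2}.}
O'Neil's inequalities \cite{ON} give
\[
\|W\|_\infty\le C\|\Gamma\|_{L^{m/(m-2),\infty}}\|\nabla\Phi\|^2_{L^{m,2}}\le C\|\Om\|^2_{L^{m/2,2}} .
\]
If $\|W\|_\infty\le\ep_1$, then (\ref{I.6}) follows from theorem~\ref{th2} ii). Otherwise it follows from $\|A\|_{op}\le1$.

Now let $J\in so(n)\setminus\{0\}$ and
\[
\Om=|x|^{-2}\big(\log(e/|x|)\big)^{-1/2}\,{\bf 1}_{B^m}\,J .
\]
Near $s=0$ its decreasing rearrangement is comparable to $s^{-2/m}(\log(1/s))^{-1/2}$. So $\Om\in L^{m/2,q}$ for every $q>2$. For $r=|x|<1$,
\[
|\nabla\Phi(x)|=|J|\,r^{1-m}\int_0^rs^{m-3}\big(\log(e/s)\big)^{-1/2}ds\ \ge\ c\,r^{-1}\big(\log(e/r)\big)^{-1/2}.
\]
Hence, for every $\rho\in(0,1)$,
\[
\Gamma*({\bf 1}_{B_\rho}|\nabla\Phi|^2)(0)\ge c\int_0^\rho\frac{dr}{r\log(e/r)}=+\infty .
\]
The same holds for non-zero multiples of $\Om$, and theorem~\ref{th2} iv) concludes the proof. \qed

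\section{Proof of theorem~\ref{th3}.}

Identify $\R^2$ with $\C$ and write $\Om=iV$ with $V$ real. The first column $a$ of $U$ solves
\begin{equation}\label{IV.1}
\Delta a=iVa,
\end{equation}
and $|\nabla a|\le b|a|$ if $A$ is a gauge. By Kato's inequality, the modulus of a solution of (\ref{IV.1}) is subharmonic.

We use the following standard lifting property.

\smallskip
\noindent(L) {\it If $a\in C^\infty(\R^m,\C)$ is non-zero a.e.\ and $\nabla a/a\in L^2_{loc}$, then $a=e^\zeta$ a.e.\ for some $\zeta\in W^{1,2}_{loc}$ with $d\zeta=da/a$.}
\smallskip

Indeed, with $\chi_k=\chi(k^{-1}\log|a|)$ we have $d(\chi_k\,da/a)=d\chi_k\wedge da/a\to0$ in $L^1_{loc}$. So $da/a$ is closed, hence equal to some $d\zeta$. Then $ae^{-\zeta}$ is constant, as one sees on almost every line.

\medskip
\noindent{\bf Step 1 :} {\it There is a real $V_0\in C^\infty_c(\R^m\setminus\{0\})$ such that the solution $a_0$ of $\Delta a_0=iV_0a_0$ tending to $1$ at infinity has non-zero winding number along some loop on which it does not vanish.}

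Let $K$ be the closed $1/4$-neighborhood of the sphere $\Sigma=\{x_1=0,\ |x|=1\}$, and let $D=\R^m\setminus K$. Take $\eta\in C^\infty_c$ equal to $1$ on $B_2$, and let $\theta$ be the multivalued argument of $|x|^2-1+i\eta(x)x_1$ in $D$. Then $\nabla\theta$ is smooth on $\overline D$, $e^{i\theta}=1$ for large $|x|$, and $e^{i\theta}$ has degree $\pm1$ on a loop $\ell\subset D$ linking $\Sigma$.

Let $h>0$ solve $\Delta h=|\nabla\theta|^2h$ in $D$, with $h=0$ on $\p K$ and $h\to1$ at infinity. Then $a_*=he^{i\theta}$ solves (\ref{IV.1}) in $D$ with the real potential
\[
V_*=\Delta\theta+2\nabla\theta\cdot\nabla\log h .
\]
This potential is smooth in $D$ and vanishes for large $|x|$.

For a fixed large $R$, choose real $V_j\in C^\infty_c(B_R)$ equal to $j$ on $K$ and to $V_*$ outside the $1/j$-neighborhood of $K$. Let $a_j$ be the solution tending to $1$ given by proposition~\ref{pr1}. Then $|a_j|\le1$, $|a_j-1|\le2(R/|x|)^{m-2}$, and $a_j$ is bounded in $W^{1,2}_{loc}$ by (\ref{II.3}). A subsequence converges weakly in $W^{1,2}_{loc}(\R^m)$, and locally smoothly in $D$, to some $a'$.

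Inside $K$ we have $a_j=\Delta a_j/(ij)\to0$ as distributions, so $a'=0$ on $K$. Thus $|a'-a_*|$ is subharmonic in $D$, has zero trace on $\p K$ and tends to $0$ at infinity. Hence $a'=a_*$. For large $j$, $a_j$ therefore has no zero on $\ell$ and has winding number $\pm1$ along it. Take for $V_0$ a translate of such a $V_j$.

By (L), it follows that
\begin{equation}\label{IV.2}
\nabla a_0/a_0\notin L^2_{loc}(\R^m).
\end{equation}

\noindent{\bf Step 2 :} {\it If $a$ is an entire solution of $\Delta a=iV_0a$ of polynomial growth and $a\ne0$ a.e., then $\nabla a/a\notin M^2_1(\R^m)$.}

Suppose the contrary. The function $H=a+\Gamma*(iV_0a)$ is harmonic with polynomial growth, hence a polynomial.

Assume that its degree $l$ is at least $1$, and let $H_l$ be its homogeneous part of degree $l$. Then $R^{-l}a(R\,\cdot)\to H_l$ in $C^1_{loc}(\R^m\setminus\{0\})$ as $R\to\infty$. By scale invariance and Fatou's lemma, $\nabla H_l/H_l\in M^2_1$. So (L) gives $H_l=|H_l|e^{i\vartheta}$ with $\vartheta\in W^{1,2}_{loc}$. Homogeneity gives $x\cdot\nabla\vartheta=0$, and
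\[
\dv(|H_l|^2\nabla\vartheta)={\rm Im}(\overline{H_l}\,\Delta H_l)=0 .
\]
Testing against $\vartheta$ times a radial cut-off shows that $\vartheta$ is constant. Then $|H_l|$ is a non-negative harmonic function vanishing at the origin, which is absurd.

So $H$ is constant. As $|a-Ha_0|$ is subharmonic and tends to $0$ at infinity, $a=Ha_0$. This contradicts (\ref{IV.2}).

\medskip
\noindent{\bf Step 3 :} {\it Conclusion.}
Choose $r_k\downarrow0$ with $r_{k+1}/r_k\to0$, such that the terms of
\[
V(x)=\sum_kr_k^{-2}\,V_0(x/r_k)
\]
have disjoint supports in $B^m$. Then $|V|\le C|x|^{-2}$.

Suppose that $iV$ has a gauge in some $B_\rho$ with $b\in M^2_1(B_\rho)$, and let $a$ be the first column of $U$. Then $a\ne0$ a.e.\ and $\log|a|\in W^{1,2}$. Put $a_k=c_k\,a(r_k\,\cdot)$, with $c_k>0$ chosen so that $\int_{B_1}\log|a_k|=0$. The fields $\nabla a_k/a_k$ are bounded in $M^2_1(B_{\rho/r_k})$, so the $\log|a_k|$ are bounded in BMO.

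By the John--Nirenberg inequality there are $q,N>0$ such that the mean of $|a_k|^q$ on $B_{2R}$ is at most $CR^{qN}$ for $1\le R\le\rho/(4r_k)$. The local maximum principle for non-negative subharmonic functions holds with any exponent $q>0$. It gives $\sup_{B_R}|a_k|\le CR^N$.

On each compact subset of $\R^m\setminus\{0\}$ we have $r_k^2V(r_k\,\cdot)=V_0$ for large $k$. So a subsequence of $a_k$ converges in $C^1_{loc}(\R^m\setminus\{0\})$ to a solution $a_\infty$ of $\Delta a_\infty=iV_0a_\infty$. It has polynomial growth and is bounded near the origin, where the singularity is removable. By Fatou's lemma, $\log|a_\infty|\in L^1_{loc}$ and $\nabla a_\infty/a_\infty\in M^2_1(\R^m)$. This contradicts step 2. \qed

\appendix
\section{Appendix}

We prove lemma~\ref{lm1}. Put $\delta=\|b\|_{M^2_1}\le\delta_0\le1$ and $\gamma=2/(m-1)$. Constants depend only on $m$ and $n$.

\medskip
\noindent{\bf Claim :} {\it If $\delta_0$ is small enough, then for all $x_0\in\R^m$ and $r>0$,}
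\begin{equation}\label{A.1}
\int_{B_r(x_0)}b^2\le C\int_{\R^m}\big(|V|+|F|^2+|F|\,b+\delta^\gamma b^2\big)\Big(1+\frac{|y-x_0|}{r}\Big)^{\frac32-m}dy .
\end{equation}

The claim implies the lemma. Indeed, for $f\ge0$,
\[
r^{2-m}\int f(y)\Big(1+\frac{|y-x_0|}{r}\Big)^{\frac32-m}dy\le C\|f\|_{M^1_2},
\]
and for $z\ne0$,
\[
\int_0^\infty r^{1-m}\Big(1+\frac{|z|}{r}\Big)^{\frac32-m}dr=c\,|z|^{2-m}.
\]
For the first estimate in (\ref{II.7}), multiply (\ref{A.1}) by $r^{2-m}$ and take the supremum. For the second, integrate (\ref{A.1}) against $r^{1-m}dr$. In both cases the left-hand side is finite, since $b\le C_\Om(1+|x|)^{1-m}$. The terms $|F|b$ and $\delta^\gamma b^2$ are then absorbed, by Young's inequality and the smallness of $\delta_0$.

By scaling we may take $x_0=0$ and $r=1$ in the claim. We denote the integral on the right of (\ref{A.1}) by ${\mathcal R}$. Let $p_t$ be the heat kernel and $\tU(\cdot,t)=p_t*U$.

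\medskip
\noindent{\bf Step 1 :} {\it The matrix $\tU(x,t)$ is invertible, and $K(y):=U(y)\,\tU(x,t)^{-1}$ satisfies}
\begin{equation}\label{A.2}
|K(y)|\le C\big(1+|y-x|/\sqrt t\,\big)^{1/4}.
\end{equation}

The statement is invariant under translation and scaling, so take $x=0$ and $t=1$. Write $(f)_R$ for the mean of $f$ on $B_R$. Let $\xi\ne0$ and $u=U\xi$. Then $u$ never vanishes, $|u|$ is subharmonic, and $|\nabla u|\le b|u|$. By Poincar\'e's inequality, $\|\log|u|\|_{BMO}\le C\delta$.

Normalize $\xi$ so that $(\log|u|)_1=0$. For $R\ge1$, the John--Nirenberg inequality gives $(|u|)_{2R}\le CR^{C\delta}$. By subharmonicity, $\sup_{B_R}|u|\le CR^{1/4}$ if $\delta_0$ is small. Poincar\'e's inequality on dyadic balls now gives
\[
\big(|u-(u)_1|\big)_R\le C\delta R^{1/4}.
\]
Since $(|u|)_1\ge1$ by Jensen's inequality,
\[
|\tU(0,1)\xi|\ge|(u)_1|-C\delta\ge(|u|)_1-C\delta\ge1/2 .
\]
Thus $|U(y)\xi|\le C(1+|y|)^{1/4}|\tU(0,1)\xi|$ for every $\xi$, which proves step 1.

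\medskip
We may therefore define
\[
\tX_j:=\p_j\tU\,\tU^{-1},\qquad\tO:=\Delta\tU\,\tU^{-1}=\p_t\tU\,\tU^{-1}=\dv\tX+\tX\cdot\tX .
\]
Taking $y=x$ in (\ref{A.2}) shows that $\tU^{-1}$ is bounded. So these functions are smooth, with bounded derivatives, on $\R^m\times[0,1]$.

Let $\beta(x,t)$ and $\phi(x,t)$ be the suprema, over $R\ge\sqrt t$, of the means of $b$ and of $|F|$ on $B_R(x)$. Then
\begin{equation}\label{A.3}
\beta\le C\min(Mb,\ \delta/\sqrt t),\qquad\phi\le C\min(MF,\ 1/\sqrt t).
\end{equation}
Since $\tX(x,t)=\int p_t(x-y)X(y)K(y)\,dy$, (\ref{A.2}) gives $|\tX|\le C\beta$.

\medskip
\noindent{\bf Step 2 :} {\it We have $\tO^s\ge-\nu\,Id$, where $\nu:=C\,t^{-1}(\sqrt t\,\beta)^{m/(m-1)}$.}

This is the only place, apart from the subharmonicity of $|u|$, where antisymmetry is used. Again take $x=0$ and $t=1$, and put $E=K-Id$. Then $\tO(0,1)=\int\Delta p_1\,E$. By (\ref{II.1}), $\Delta(K^\top K)\ge0$. Hence, as symmetric matrices,
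\[
0\le\int\Delta p_1\ K^\top K=2\,\tO^s(0,1)+\int\Delta p_1\ E^\top E .
\]
It remains to bound the last integral. For $R\ge1$ we have $(|\nabla K|)_R\le CR^{1/4}\beta$. Poincar\'e's inequality on dyadic balls and the identity $\int p_1K=Id$ give
\[
|(K)_R-Id|\le CR^{5/4}\beta .
\]
The Sobolev--Poincar\'e inequality then gives $(|E|^{m/(m-1)})_R\le CR^2\beta^{m/(m-1)}$. Since $|E|\le CR^{1/4}$ on $B_R$, we obtain $(|E|^2)_R\le CR^3\beta^{m/(m-1)}$. Therefore $\int|\Delta p_1|\,|E|^2\le C\beta^{m/(m-1)}$, which proves step 2.

\medskip
We collect the error terms in ${\mathcal E}:=\nu^2+\beta^4+\phi^4$. By (\ref{A.3}),
\[
\nu^2+\beta^4\le Ct^{-2}\min(\sqrt t\,Mb,\ \delta)^{2+\gamma}.
\]
Splitting the time integral where the two entries of the minimum agree, and treating $\phi^4$ in the same way, we find
\[
\int_0^\infty{\mathcal E}\,dt\le C\delta^\gamma(Mb)^2+C(MF)^2 .
\]
Let $w(y)=\exp(-\sqrt{1+|y|^2})$. Then $|\nabla w|+|\Delta w|\le Cw$ and $w\le C(1+|y|)^{3/2-m}$. By (H2),
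\begin{equation}\label{A.4}
\int_0^1\!\!\int({\mathcal E}+\phi^2)\,w\le C{\mathcal R}.
\end{equation}

\noindent{\bf Step 3 :} {\it Splitting of $\tO$.}
We have $\Om U=(V-F_jX_j)U+\p_j(F_jU)$. Define
\[
Y:=\big(p_t*((V-F_jX_j)U)\big)\,\tU^{-1},\qquad G_j:=\big(p_t*(F_jU)\big)\,\tU^{-1}.
\]
Then $\tO=Y+Z$, where $Z=\p_jG_j+G_j\tX_j$. Each of $Y$ and $G_j$ is a solution of the heat equation multiplied on the right by $\tU^{-1}$. So each solves
\begin{equation}\label{A.5}
(\p_t-\Delta)g=2\,\p_jg\,\tX_j .
\end{equation}
By (\ref{A.2}), $|G|\le C\phi$, and (\ref{A.5}) gives
\[
(\p_t-\Delta)|G|^2\le-|\nabla G|^2+C\phi^2\beta^2 .
\]
Multiply by $w$ and integrate. Using $G(\cdot,0)=F$ and (\ref{A.4}), we obtain
\begin{equation}\label{A.6}
\int_0^1\!\!\int|Z|^2w\le C{\mathcal R}.
\end{equation}

\noindent{\bf Step 4 :} {\it We have $\int_0^1\!\int|\tO|^2w\le C{\mathcal R}$.}

For $\mu>0$ let $N=(|Y|^2+\mu^2)^{1/2}$, and let $h$ be the Hessian of this function of $Y$. Thus $0\le h(E,E)\le|E|^2/N$. Equation (\ref{A.5}) gives
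\[
(\p_t-\Delta)N=-h(\p_jY,\p_jY)+\frac{2}{N}\langle Y,\p_jY\,\tX_j\rangle ,
\]
while
\[
\p_j\frac{\langle Y,Y\tX_j\rangle}{N}=h(\p_jY,Y\tX_j)+\frac{\langle Y,\p_jY\,\tX_j\rangle}{N}+\frac{\langle Y,Y\dv\tX\rangle}{N}.
\]
We combine these identities, using
\[
-h(\p_jY,\p_jY)-2h(\p_jY,Y\tX_j)\le h(Y\tX_j,Y\tX_j)\le|Y||\tX|^2
\]
and $\dv\tX=\tO-\tX\cdot\tX$. Letting $\mu\to0$, we find in the sense of distributions
\[
(\p_t-\Delta)|Y|\le2\,\p_j\frac{\langle Y,Y\tX_j\rangle}{|Y|}-2\,\frac{\langle Y,Y\tO\rangle}{|Y|}+3|Y||\tX|^2 ,
\]
where the quotients are $0$ when $Y=0$. Equation (\ref{A.5}) also gives
\[
(\p_t-\Delta)\tr Y=2\,\p_j\tr(Y\tX_j)-2\tr(Y\tO)+2\tr(Y\,\tX\cdot\tX).
\]
Set $\Lambda=4n^{3/2}$ and
\[
\psi:=\Lambda|Y|-\tr Y,\qquad Q(Y,O):=\Lambda\frac{\langle Y,YO\rangle}{|Y|}-\tr(YO).
\]
Then $|Y|\le\psi\le C|Y|$, and for a vector field $\mathcal J$ with $|{\mathcal J}|\le C|Y|\beta$,
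\begin{equation}\label{A.7}
(\p_t-\Delta)\psi\le\dv{\mathcal J}-2\,Q(Y,\tO)+C|Y|\beta^2 .
\end{equation}

We now show that $Q$ is coercive up to admissible errors. Let $O\ne0$ satisfy $S:=O^s\ge-\nu\,Id$. Let $e$ be a unit eigenvector for the largest eigenvalue of $S$, and let $\lambda$ be the positive part of that eigenvalue. Then $S+\nu\,Id\ge\lambda\,ee^\top$ and $|Oe|\ge\lambda$. Hence
\[
\langle O,O^2\rangle=\tr(O^\top O\,S)\ge\lambda^3-\nu|O|^2 .
\]
Moreover,
\[
-\tr O^2=|O|^2-2|S|^2\ge|O|^2-2n\lambda^2-2n\nu^2 .
\]
Distinguishing whether $|O|\ge2\sqrt n\,\lambda$ or not, we see that $2n\lambda^2\le\frac12|O|^2+\Lambda\lambda^3/|O|$. Therefore $Q(O,O)\ge\frac14|O|^2-C\nu^2$. The function $Q(\cdot,O)$ is Lipschitz with constant $C|O|$. So step 2 yields
\[
Q(Y,\tO)\ge\tfrac18|\tO|^2-C(|Z|^2+\nu^2).
\]

Insert this in (\ref{A.7}) and integrate against $w$. We use $|{\mathcal J}||\nabla w|\le C|Y|(1+\beta^2)w$, and Young's inequality on $|Y|\beta^2\le(|\tO|+|Z|)\beta^2$. This gives
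\[
\frac{d}{dt}\int\psi\,w+\frac18\int|\tO|^2w\le C\int\psi\,w+C\int(|Z|^2+{\mathcal E})\,w .
\]
At $t=0$ we have $\psi\le C(|V|+|F|b)$. Gronwall's lemma, (\ref{A.4}) and (\ref{A.6}) complete step 4.

\medskip
\noindent{\bf Step 5 :} {\it Return to $t=0$.}
From $\p_t\tU=\tO\tU$ and $\p_j\tU=\tX_j\tU$ we get $\p_t\tX_j=\p_j\tO+[\tO,\tX_j]$. Integrating by parts and using $\dv\tX=\tO-\tX\cdot\tX$,
\[
-\frac{d}{dt}\int|\tX|^2w\le C\int\big(|\tO|^2+\beta^4+|\tX|^2\big)\,w .
\]
Apply Gronwall's lemma backwards from $t=1$. By step 4 and (\ref{A.4}),
\begin{equation}\label{A.8}
\int b^2w\le C{\mathcal R}+C\int|\tX(\cdot,1)|^2w .
\end{equation}

It remains to estimate the last term. We have $\tU(\cdot,1)=Id-\Gamma_1*(\Om U)$, where $\Gamma_1=p_1*\Gamma$ satisfies $|\nabla^k\Gamma_1(z)|\le C(1+|z|)^{2-m-k}$ for $k=1,2$. The splitting of $\Om U$ in step 3 and (\ref{A.2}) give $|\tX(x,1)|\le C(a_1+a_2)$, where
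\[
a_1=\int\frac{|V|+|F|b}{(1+|x-y|)^{m-5/4}}\,dy,\qquad a_2=\int\frac{|F|}{(1+|x-y|)^{m-1/4}}\,dy .
\]
By Cauchy--Schwarz, $a_2^2\le C\int|F|^2(1+|x-y|)^{3/2-m}dy$. Hence $a_1+a_2^2\le C(1+|x|)^m{\mathcal R}$. Since also $|\tX(x,1)|\le C\delta\le C$, we conclude that
\[
|\tX(x,1)|^2\le C(a_1+a_2^2)\le C(1+|x|)^m\,{\mathcal R}.
\]
So (\ref{A.8}) gives $\int_{B_1}b^2\le C{\mathcal R}$. This proves the claim, and with it lemma~\ref{lm1}. \qed

\end{document}
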